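# Exact crystalline ground states of the one-dimensional two-component lattice gas with $1/r^{\alpha}$ interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain occupied by a strong and a weak species, each repelling its own kind with a $1/r^\alpha$ potential, $\alpha>1$, and with at most one excitation per site. For every rational filling $p/q$ of the strong species and every filling of the weak species, we determine all ground states once the coupling ratio exceeds an explicit finite threshold. The strong species forms its single-species crystal, and the weak species is obtained by rounding the solution of a finite-dimensional convex problem. This corrects the prescription previously proposed for infinite coupling ratio, which fails already at $p/q=1/4$. For $\alpha>2$ our threshold has order $q^{\alpha+2}$, and this exponent is optimal. Finally we characterize the stability region of every weak filling and prove that these regions form a complete devil's staircase, whose unlocked set has Hausdorff dimension $2/(1+\alpha)$.

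## 1. Introduction

Exact ground states are rare for lattice models with interactions of infinite range. The best understood case is the one-dimensional gas with convex repulsion. Hubbard [1] and Pokrovsky and Uimin [2] found its ground states, and Bak and Bruinsma [3,4] and Aubry [5] showed that its density follows a complete devil's staircase. The convexity assumption was weakened in [6], and Shi and Xue [7] recently gave a unified classification of the minimizers. These results concern one species.

Atoms excited to two different Rydberg levels motivate a two-component version [8,9], which was analysed by Levi, Minář and Lesanovsky [10]. They called two fillings *compatible* when the two single-species crystals can be placed without overlap. (This is the disjointness problem for Beatty sequences, solved in the rational case by Morikawa [11].) For incompatible fillings they sent the coupling ratio to infinity, froze the strong species, and proposed to apply Hubbard's construction a second time on the remaining sites. They obtained stability regions when both fillings are unit fractions and the strong denominator divides the weak one. We know of no later exact treatment of the incompatible case.

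In this paper we solve the frozen problem for all weak fillings, rational or not (Theorem 1). We prove that freezing is exact at finite coupling (Theorem 2), and we determine the whole staircase of the weak species (Theorem 3).

Several tools come from elsewhere. The window identity (3) is the block-count decomposition used in [7]. Rounding a convex relaxation goes back to Hajek [12], see also [13], and parallels the cell problem for interfaces in periodic media [14]. Deducing completeness from flatness of the energy is Aubry's strategy, carried out for hyperbolic twist maps in [15]. Our interaction has infinite range, and we need a different flatness estimate.

The paper is organized as follows. Section 2 defines the model and Section 3 collects what we need about a single species. Section 4 solves the frozen problem, Section 5 treats finite coupling, and Section 6 treats the stability regions.

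## 2. The model

Let $\sigma_x,\tau_x\in\{0,1\}$ be the occupations of site $x\in\mathbb Z$ by the strong ($s$) and weak ($w$) species, with $\sigma_x\tau_x=0$. For $V_s,V_w>0$ and $\alpha>1$ the Hamiltonian is

$$H=-\sum_x(h_s\sigma_x+h_w\tau_x)+\sum_{x<y}\frac{V_s\sigma_x\sigma_y+V_w\tau_x\tau_y}{(y-x)^\alpha}.\tag{1}$$

A *state* is a translation-invariant probability law on configurations, with average $\langle\cdot\rangle$. Its fillings are $\rho_s=\langle\sigma_0\rangle$ and $\rho_w=\langle\tau_0\rangle$. Its interaction energy per site is

$$V_sE[\sigma]+V_wE[\tau],\qquad E[\sigma]=\sum_{r\ge1}r^{-\alpha}\langle\sigma_0\sigma_r\rangle .$$

A ground state *at given fillings* minimizes this energy. A ground state *at given fields* minimizes it after subtracting $h_s\rho_s+h_w\rho_w$.

We identify a periodic configuration with the uniform law on its translates. The competitors therefore include all rings with periodically summed interactions, as well as aperiodic and phase-separated arrangements.

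Throughout, $p/q\in(0,1)$ is in lowest terms, $\|t\|$ is the distance from $t$ to $\mathbb Z$, and $C_\alpha$ denotes constants depending only on $\alpha$.

## 3. The single-species problem

Put $c_1=0$ and $c_L=(L-1)^{-\alpha}-2L^{-\alpha}+(L+1)^{-\alpha}$ for $L\ge2$. The binomial expansion writes $c_L$ as a series in $L^{-\alpha-2},L^{-\alpha-4},\dots$ with positive coefficients. Hence, for $L\ge2$, $c_L$ is strictly convex and

$$L^{\alpha+2}c_L\ \text{ decreases to }\ \alpha(\alpha+1).\tag{2}$$

We have $r^{-\alpha}=\sum_{L>r}(L-r)c_L$, and a pair at distance $r$ lies in $L-r$ windows of length $L$. With $N_L=\sigma_0+\dots+\sigma_{L-1}$ this gives

$$E[\sigma]=\sum_Lc_L\langle\Phi(N_L)\rangle .\tag{3}$$

Here $\Phi$ is the piecewise linear interpolation of $j(j-1)/2$, with slope $j$ on $[j,j+1]$. For an integer random variable $N$ with mean $M$, Jensen's inequality reads

$$\langle\Phi(N)\rangle\ge\Phi(M),\quad\text{with equality iff }|N-M|<1\text{ almost surely.}\tag{4}$$

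The least energy at filling $\rho$ is thus $e_0(\rho)=\sum_Lc_L\Phi(L\rho)$. At $\rho=p/q$ it is attained by Hubbard's *crystal*

$$\sigma^*_x=\lfloor(x+1)p/q\rfloor-\lfloor xp/q\rfloor .$$

The crystal is stable on the plateau $h_s^-\le h_s\le h_s^+$, where

$$h_s^-=V_s\sum_LLc_L(\lceil Lp/q\rceil-1),\qquad h_s^+=V_s\sum_LLc_L\lfloor Lp/q\rfloor .$$

By (2) the plateau has width

$$W_q=V_s\sum_{j\ge1}jq\,c_{jq}\le2qc_qV_s .\tag{5}$$

These plateaus fill $[0,2\zeta(\alpha)V_s]$ up to a null set [3,5,7].

We measure departures from the crystal by

$$D=\sum_{L=1}^q\big\langle\,\lfloor|N_L-Lp/q|\rfloor\,\big\rangle .$$

**Lemma 1.** *Let $h_s=(1-t)h_s^-+th_s^+$ with $0\le t\le1$, and let $\vartheta=\min(t,1-t)$. Every state satisfies*

$$V_sE[\sigma]-h_s\rho_s\ \ge\ V_se_0(p/q)-h_sp/q+\vartheta V_sc_qD .$$

*If $D=0$, then $\sigma$ is almost surely a translate of $\sigma^*$.*

*Proof.* Put $M_L=Lp/q$. Let $\lambda_L=\lfloor M_L\rfloor$ if $q\nmid L$, and $\lambda_L=M_L-1+t$ otherwise. Then $h_s=V_s\sum_LLc_L\lambda_L$, so the excess energy over the crystal is

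$$V_s\sum_Lc_L\big\langle\Phi(N_L)-\Phi(M_L)-\lambda_L(N_L-M_L)\big\rangle .$$

The slope of $\Phi$ jumps by one at each integer, so each bracket is at least $\vartheta\lfloor|N_L-M_L|\rfloor$. The term $L=1$ of $D$ vanishes, and $c_L\ge c_q$ for $2\le L\le q$. This proves the inequality.

Define $u_0=0$ and $u_{x+1}=u_x+p-q\sigma_x$. If $D=0$, then $|u_y-u_x|<q$ whenever $|y-x|\le q$. Since $u_x\equiv px\pmod q$, the sequence $u$ has period $q$ and takes $q$ consecutive values. This characterizes the translates of $\sigma^*$. ∎

## 4. The two-species problem: disposition of the weak species

In the *frozen problem* we fix $\sigma=\sigma^*$ and call its empty sites *holes*. We minimize the energy per site of $\tau$ over laws that are invariant under translation by $q$. The prescription of [10] numbers the holes consecutively and places on them Hubbard's pattern of filling $\rho_w/(1-\rho_s)$.

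### 4.1 Example

Take $\rho_s=1/4$, with the $s$-excitations on the multiples of 4, and $\rho_w=7/12$. At fixed filling $E[1-\tau]-E[\tau]$ is constant, so we may compare the sets of sites without a $w$-excitation.

The prescription leaves two of every nine holes empty, at spacings of four and five holes. Up to translation it has three alignments, the first three rows below. The last row is a competitor.

| Sites mod 12 without $w$ | Pairs at cyclic distance $1,\dots,6$ |
|---|---|
| 0, 1, 4, 6, 8 | 1, 2, 1, 3, 2, 1 |
| 0, 2, 4, 7, 8 | 1, 2, 1, 3, 2, 1 |
| 0, 3, 4, 8, 9 | 2, 0, 2, 3, 2, 1 |
| 0, 2, 4, 6, 8 | 0, 4, 0, 4, 0, 2 |

Put $\hat c_d=\sum_{j\ge0}(c_{12j+d}+c_{12j+12-d})$. Per period, the first two rows exceed the last by $V_w(\hat c_2-\hat c_5)$, and the third exceeds it by $V_w(2\hat c_2-\hat c_5)$. Strict convexity of $c_L$ gives $\hat c_2>\hat c_5$. The prescription therefore misses the ground state for every alignment and every $\alpha$. It treats all holes alike, whereas the optimal occupation varies from hole to hole.

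### 4.2 General algorithm

Let $\omega=q\rho_w\in[0,q-p]$. A *profile* is a real sequence $b$, defined up to an additive constant, with

$$b_{x+q}=b_x+\omega,\qquad0\le b_{x+1}-b_x\le1-\sigma^*_x .\tag{6}$$

The profiles form a polytope of dimension at most $q-p-1$. Define

$$F(b)=\frac1q\sum_{x=0}^{q-1}\sum_Lc_L\,\Phi(b_{x+L}-b_x),\qquad e(\omega)=\min_bF(b).\tag{7}$$

Both functions are convex.

**Theorem 1.** *The frozen ground-state energy is $V_we(\omega)$. The frozen ground states are exactly the laws of*

$$\tau_x=\lfloor b_{x+1}+\theta\rfloor-\lfloor b_x+\theta\rfloor,\tag{8}$$

*where $b$ minimizes $F$ and $\theta$ is uniform on $[0,1)$.*

*If $\omega$ is irrational, the minimizer is unique. If $\omega=a/n$, every value of $\theta$ gives a ground state of period $nq$, and (7) is a linear program of size polynomial in $nq$.*

*Proof.* Given an admissible law, let $B_0=0$, $B_{x+1}=B_x+\tau_x$ and $b_x=\langle B_x\rangle$. Then $b$ is a profile. By (3) and (4), $E[\tau]\ge F(b)$, with equality exactly when

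$$|(B_y-b_y)-(B_x-b_x)|<1\quad\text{almost surely, for all }x,y.\tag{9}$$

Conversely, for any profile, (8) takes values in $\{0,1\}$ and vanishes on the $s$-sites. Its law is invariant under translation by $q$, has mean profile $b$, and satisfies (9). This proves the formula for the energy.

Now suppose (9) holds. Taking $y=0$ gives $B_x=\lfloor b_x\rfloor+\mathbf 1_{A_x}$ for an event $A_x$ whose probability is the fractional part $\{b_x\}$. If $\{b_x\}\le\{b_y\}$, then (9) fails on $A_x\setminus A_y$, so this set is null. The joint law of nested events is determined by their probabilities. Hence $b$ determines the law, which must be (8).

Let $\omega$ be irrational, and suppose two minimizers have different increments at $x$. For some $k\ge1$, an integer lies strictly between their values of $b_{x+kq+1}-b_x=b_{x+1}-b_x+k\omega$. Their midpoint then has smaller $F$, a contradiction.

For $\omega=a/n$, formula (8) gives finitely many configurations, each with positive probability. All have period $nq$ and filling $\rho_w$, so each is optimal. Finally,

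$$\Phi(t+ka)=\Phi(t)+kat+\binom{ka}2,\qquad\sum_{x=0}^{q-1}(b_{x+L}-b_x)=L\omega .$$

Up to a constant we may therefore restrict (7) to $L\le nq$, replacing $c_L$ by $\sum_{k\ge0}c_{L+knq}$. This is a finite convex piecewise linear problem. ∎

### 4.3 Solutions in closed form

The prescription of [10] is (8) with equal increments on all holes. It gives a ground state when $q-p\le2$. For one hole per period there is only one profile. For two, a reflection exchanges the holes and preserves $F$, so the symmetric profile is optimal.

For $\rho_s=1/4$ and $2<\omega<3$, symmetry and convexity let us take the increments to be $(0,m,\omega-2m,m)$ with $m\le1$. For almost every $m$,

$$\begin{aligned}2\frac{dF}{dm}=\sum_{k\ge0}\Big[\,&c_{4k+1}\big(\lfloor k\omega+m\rfloor-\lfloor(k+1)\omega-2m\rfloor\big)\\
+\,&c_{4k+2}\big(\lfloor k\omega+m\rfloor-\lfloor(k+1)\omega-m\rfloor\big)\\
+\,&c_{4k+3}\big(\lfloor k\omega+2m\rfloor-\lfloor(k+1)\omega-m\rfloor\big)\Big].\end{aligned}$$

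Put $j_k=\lceil k\omega\rceil-\lfloor(k+1)\omega\rfloor+2$, so that $j_0=0$ and $j_k\le1$. As $m\uparrow1$, the right side tends to

$$\sum_k\big[j_k(c_{4k+1}+c_{4k+3})+(j_k-1)c_{4k+2}\big]\le-c_2+c_2\sum_{L\ge5}(2/L)^3<0,$$

where we used (2). Thus $m=1$. Any minimizer has this profile as its symmetrization, and hence equals it.

So for $1/2<\rho_w<3/4$ all odd sites are occupied, and the sites $2\bmod4$ carry Hubbard's pattern of filling $4\rho_w-2$. The prescription of [10] can agree with this only if its empty holes have a constant spacing divisible by three. It therefore fails throughout this interval, except at the points $\rho_w=3/4-1/(4j)$.

## 5. Freezing at finite coupling

### 5.1 Example

No finite ratio $V_s/V_w$ freezes all fillings at once. Take $\rho_s=1/q$ with $q\ge3$ odd, and $\rho_w=1/2$.

In the frozen problem, $\tau$ cannot alternate all the way between consecutive $s$-sites. Equal neighbours thus have density at least $1/q$. At half filling the pairs $11$ and $00$ are equally frequent, so (3) gives $E[\tau]\ge e_0(1/2)+c_2/(2q)$.

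Instead, put the weak species on the odd sites, and the strong species on even sites with alternating gaps $q\pm1$. Then $E[\tau]=e_0(1/2)$ and

$$E[\sigma]-e_0(1/q)=\frac1{2q}\sum_{j\text{ odd}}c_{jq}<\frac{c_q}{q}.$$

Hence the strong species is not frozen when

$$V_s/V_w\le c_2/(2c_q),\tag{10}$$

a bound of order $q^{\alpha+2}$.

### 5.2 General criterion

Define $\kappa_q=1+\sum_{k\ge1}\min(k,q)k^{-\alpha}$. It is bounded for $\alpha>2$, of order $\log q$ for $\alpha=2$, and of order $q^{2-\alpha}$ for $\alpha<2$.

**Theorem 2.** *(a) Let $h_s$ lie in the plateau of $p/q$, with $\vartheta$ as in Lemma 1. Suppose $h_w>0$ and*

$$\vartheta V_sc_q>12\kappa_qh_w.\tag{11}$$

*Then the ground states at fields $(h_s,h_w)$ are exactly those of Theorem 1, averaged over translations, with $\omega$ minimizing $V_we(\omega)-h_w\omega/q$.*

*(b) Suppose*

$$V_s/V_w>K_q:=48\,\zeta(\alpha)\,\kappa_q/c_q .$$

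*Then for every $\rho_w\in[0,1-p/q]$ the ground states at fillings $(p/q,\rho_w)$ are exactly those of Theorem 1, averaged over translations.*

For $\alpha>2$ we have $K_q\le C_\alpha q^{\alpha+2}$, and (10) shows that the exponent cannot be lowered. For van der Waals interactions ($\alpha=6$), $K_q<2.4\,q^8$. Condition (11) does not involve $V_w$, so it also covers a sufficiently dilute $w$-species when $V_w\ge V_s$.

For the proof we repair an arbitrary $s$-configuration by inserting pieces of the crystal, and bound what the weak species can gain from each defect.

For a finite word $X$ of $s$-occupations, let $G(X)$ be the least $w$-energy on its holes, including the field term and with nothing outside $X$. Put

$$g=\min_\omega\,[V_we(\omega)-h_w\omega/q],\qquad\Gamma(X)=G(X)-g|X|,\qquad\epsilon=\kappa_qh_w .$$

Adding a letter at either end of $X$ lowers $G$ by an amount in $[0,h_w]$.

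For subwords of $\sigma^*$ we have $\Gamma(X)=o(|X|)$. It suffices to check this when $q$ divides $|X|$. Restricting a frozen ground state to $X$ gives $G(X)\le g|X|$. Conversely, repeating a minimizer of $G(X)$ periodically adds at most $V_w\sum_r\min(r,|X|)r^{-\alpha}=o(|X|)$ per period.

**Lemma 2.** *For all words $X,Z$ and every word $Y$ of length at most $q$,*

$$0\le\Gamma(XY)-\Gamma(X)-\Gamma(Y)\le\epsilon,\tag{12}$$

$$\Gamma(XYZ)\le\Gamma(XZ)+\Gamma(Y)+2\epsilon.\tag{13}$$

*Proof.* The lower bound holds because interactions are positive.

Let $d=\max\{1,(V_w/h_w)^{1/\alpha}\}$, so that $V_wd^{-\alpha}\le h_w$. In a minimizer of $G$, excitations are at least $d$ apart, since otherwise removing one would lower the energy.

Take minimizers for $XZ$ and for $Y$. Remove the last excitation in $X$ and the first in $Z$, if present, at a cost of at most $h_w$ each. Now insert $Y$. The interaction between $X$ and $Z$ decreases. The $i$-th remaining excitation of $X$, counted from the right, is at distance at least $(i+j-1)d$ from the $j$-th excitation of $Y$, where $j\le q$. The interaction between $X$ and $Y$ is therefore at most $h_w\sum_k\min(k,q)k^{-\alpha}$. The same holds for $Y$ and $Z$. This gives (13), and for empty $Z$ it gives the upper bound in (12). ∎

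Label site $x$ of the crystal by $v=px\bmod q\in\{0,\dots,q-1\}$. Its letter is 1 exactly when $v+p\ge q$. Let $Y(v,v')$ be the word, of length less than $q$, that leads from label $v$ to label $v'$.

**Lemma 3.** $\Gamma(Y(v,v'))\le4\epsilon|v-v'|$.

*Proof.* Choose $0<\ell<q$ with $p\ell\equiv1\pmod q$. Let $U_v$ be the $\ell$ letters that lead from $v$ to $v+1\bmod q$.

We first recall a classical fact about such words [16]. The word $U_v$ contains $\lfloor(v+p\ell)/q\rfloor$ ones, the same number for all $v\ne q-1$. Moving along by one site turns $U_v$ into $U_{v+p}$, and this is a cyclic rotation when the number of ones is unchanged. Hence all $U_v$ with $v\ne q-1$ are rotations of one word.

By (12), rotations have values of $\Gamma$ within $\epsilon$ of each other. The words $U_{q-1}$ and $U_{p-1}$ each extend a common word by one letter, so their values differ by at most $h_w\le\epsilon$. All the $\Gamma(U_v)$ are thus within $2\epsilon$ of each other.

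The crystal is the concatenation $U_0U_1\cdots U_{q-1}U_0\cdots$. By (12) and $\Gamma(X)=o(|X|)$, the mean of the $\Gamma(U_v)$ lies in $[-\epsilon,0]$. Therefore $-3\epsilon\le\Gamma(U_v)\le2\epsilon$. In the same way, $-\epsilon\le\Gamma(P)\le0$ for any full period $P$.

For $v'=v+k>v$ we have $U_v\cdots U_{v'-1}=Y(v,v')P^j$ with $j<k$. By (12), the left side has $|\Gamma|\le3k\epsilon$, and appending $P$ changes $\Gamma$ by at most $\epsilon$. So $|\Gamma(Y(v,v'))|\le4k\epsilon$. Finally, $Y(v,v')Y(v',v)$ is a full period, and (12) gives $\Gamma(Y(v',v))\le-\Gamma(Y(v,v'))\le4k\epsilon$. ∎

**Lemma 4.** *Every state satisfies $V_wE[\tau]-h_w\rho_w\ge g-12\epsilon D$.*

*Proof.* We first repair the word $X=\sigma_0\cdots\sigma_{R-1}$. Put $v_0=0$, and let $v_{x+1}$ be the point of $\{0,\dots,q-1\}$ nearest to $v_x+p-q\sigma_x$. Put

$$v'_x=v_{x+1}-p+q\sigma_x,\qquad k_x=|v'_x-v_x|.$$

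Then $v'_x$ equals $v_x$, $q-1-p$ or $q-p$. At label $v'_x$ the crystal has the letter $\sigma_x$, and the next label is $v_{x+1}$.

Inserting $Y(v_x,v'_x)$ before each letter $\sigma_x$ therefore produces a subword of the crystal, of length between $R$ and $qR$. By (13) and Lemma 3, an insertion with $k_x\ge1$ raises $\Gamma$ by at most $6\epsilon k_x$. Hence, uniformly in $\sigma$,

$$\Gamma(X)\ge-6\epsilon\sum_{x<R}k_x-o(R).\tag{14}$$

Next we bound $\sum k_x$. Take $u$ as in Lemma 1 and put $\phi_x=u_x-v_x$. Then

$$\phi_x\le u_x\le\phi_x+q-1,\qquad|\phi_{x+1}-\phi_x|=k_x .$$

So $\sum k_x$ counts the *crossings*, meaning the pairs $(j,y)$ for which $j+\tfrac12$ lies between $\phi_{y-1}$ and $\phi_y$. At an upward crossing $v_y=q-1$, so $u_y\ge j+q$. At a downward crossing $v_y=0$, so $u_y\le j$.

Let $z$ be the unique site in $[y-q,y-1]$ with $u_z\equiv j\pmod q$. We discard the at most $q^2$ crossings with $z<0$. Either $u_z\le j$, and then $\phi_z\le j$, or $u_z\ge j+q$, and then $\phi_z>j$.

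Call the crossing *marked* if one of $u_z,u_y$ is at most $j$ and the other is at least $j+q$. If it is unmarked, then $\phi_z$ and $\phi_y$ lie on the same side of $j+\tfrac12$. The preceding crossing of this level then occurs after $z$. It has the opposite direction and the same $z$, so it is marked. At least half of the crossings are therefore marked.

A given pair $(z,y)$ belongs to at most $\lfloor|u_y-u_z|/q\rfloor$ marked crossings. Thus

$$\sum_{x<R}k_x\le q^2+2\sum_{z=0}^{R-1}\sum_{L=1}^q\big\lfloor|u_{z+L}-u_z|/q\big\rfloor .$$

Since $u_L-u_0=pL-qN_L$, the right side has mean $q^2+2RD$. Also $V_wE[\tau]-h_w\rho_w\ge\langle G(X)\rangle/R$, because interactions are positive. Inserting (14) and letting $R\to\infty$ proves the lemma. ∎

*Proof of Theorem 2.* By Lemmas 1 and 4, the energy of any state exceeds that of the best frozen state by at least $(\vartheta V_sc_q-12\epsilon)D$. Under (11), every ground state has $D=0$. Conditioning on the translate of the crystal reduces it to the frozen problem, which proves (a).

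For (b), the case $\rho_w=0$ is Section 3. Otherwise $e(\omega)>0=e(0)$. Filling all the remaining holes costs at most $2\zeta(\alpha)V_w$ per added excitation. By convexity, $\omega$ therefore minimizes $V_we(\omega)-h_w\omega/q$ for some $0<h_w\le2\zeta(\alpha)V_w$. Choose $h_s$ with $\vartheta=1/2$. Then $V_s/V_w>K_q$ implies (11), and (a) gives the claim. ∎

## 6. Stability regions and completeness of the staircase

A filling $\omega\in(0,q-p)$ is stable in the frozen problem on the interval of fields

$$I(\omega)=[h_w^-,h_w^+]=qV_w\,\partial e(\omega),$$

where $\partial e$ is the subdifferential. By Theorem 2, these are the stability regions of the full model when $V_s/V_w>K_q$ and $h_s$ is at the centre of its plateau.

Let $b$ be any minimizer at $\omega$. The difference quotients of $F$ are monotone, so we may exchange the limit with the minimization in (7). This gives

$$h_w^\pm=\pm V_w\inf_\gamma\sum_{x=0}^{q-1}\sum_Lc_L\,\Phi'(b_{x+L}-b_x;\,\gamma_{x+L}-\gamma_x).\tag{15}$$

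Here $\Phi'(M;t)=\max\{\lfloor M\rfloor t,(\lceil M\rceil-1)t\}$. The infimum is over sequences with $\gamma_{x+q}=\gamma_x\pm1$ such that $b+\delta\gamma$ is a profile for small $\delta>0$.

For $q-p\le2$, Section 4.3 makes this explicit at every filling. If $(q-p)\nu_{x,L}$ is the number of holes in $[x,x+L)$, then

$$h_w^+=V_w\sum_{x=0}^{q-1}\sum_Lc_L\nu_{x,L}\lfloor\omega\nu_{x,L}\rfloor,\qquad h_w^-=V_w\sum_{x=0}^{q-1}\sum_Lc_L\nu_{x,L}(\lceil\omega\nu_{x,L}\rceil-1).$$

In general the minimizer varies with $\omega$, and we have no explicit widths to sum. The staircase is nevertheless complete.

**Theorem 3.** *(a) For every reduced fraction $a/n\in(0,q-p)$, compatible or not,*

$$\alpha(\alpha+1)(nq)^{-1-\alpha}\le|I(a/n)|/V_w\le C_\alpha q^2n^{-1-\alpha}.$$

*(b) The set $\mathcal Z$ of fields $h_w$ at which the filling is irrational has Hausdorff dimension $2/(1+\alpha)$. In particular, it has Lebesgue measure zero.*

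The dimension agrees with the single-species value found in [4]. The upper bounds rest on the following flatness estimate.

**Lemma 5.** *Let $Q\ge2$, and suppose $\|k\omega\|\ge1/(2Q)$ for $1\le k<Q$. Put $\delta=1/(4qQ^2)$. Then $\omega\pm\delta\in[0,q-p]$ and*

$$e(\omega+\delta)+e(\omega-\delta)-2e(\omega)\le C_\alpha Q^{-3-\alpha}.$$

*Proof.* Let $b$ be a minimizer. Join two sites if $|y-x|<Q$ and $\|b_y-b_x\|<1/(2qQ)$.

No path joins two distinct sites that are congruent mod $q$. Indeed, by the pigeonhole principle a shortest such path has at most $q$ steps. Its ends differ by $kq$ with $0<|k|<Q$, and adding along the path gives $\|k\omega\|<1/(2Q)$, contrary to the hypothesis.

Every connected cluster thus has at most $q$ sites and diameter less than $qQ$. Let $q\gamma_x$ be the leftmost site of the cluster of $x$. Then

$$\gamma_{x+q}=\gamma_x+1,\qquad|\gamma_{x+L}-\gamma_x|\le2\max(L,Q).$$

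Consider $b\pm\delta\gamma$. For $L<Q$, the difference $b_{x+L}-b_x$ is unchanged if the two sites are joined. Otherwise it moves by at most $1/(2qQ)$, and stays in the same linear piece of $\Phi$. The case $L=1$ shows that $b\pm\delta\gamma$ are profiles for $\omega\pm\delta$. Moreover, the lengths $L<Q$ contribute nothing to $F(b+\delta\gamma)+F(b-\delta\gamma)-2F(b)$.

Now fix $x$ and a range $\Lambda\le L<2\Lambda$ with $\Lambda=2^iQ$. Each $M_L=b_{x+L}-b_x$ moves by at most $t=\Lambda/(qQ^2)$. The second difference of $\Phi$ at $M_L$ is therefore at most

$$\sum_{j\in\mathbb Z}(t-|M_L-j|)_+\le t\,\#\{j:|M_L-j|<t\}.$$

Cover the range by at most $q\Lambda/Q$ runs of the form $L_0+kq$, $0\le k<Q$. Within a run the numbers $M_L-j$ are at least $1/(2Q)$ apart. At most $4Qt+1\le5\Lambda/Q$ of them lie in $(-t,t)$.

The range thus contributes at most $5c_\Lambda\Lambda^3/Q^4\le C_\alpha\Lambda^{1-\alpha}Q^{-4}$. Since $\alpha>1$, summing over $i$ and averaging over $x$ proves the lemma. ∎

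*Proof of Theorem 3.* By convexity, the slopes of $e$ on $[\omega-\delta/2,\omega+\delta/2]$ vary by at most $2/\delta$ times the second difference in Lemma 5. So the fields belonging to these fillings lie in an interval of length at most

$$C_\alpha q^2V_wQ^{-1-\alpha}.\tag{16}$$

For $\omega=a/n$ with $n\ge2$ we may take $Q=n$, which gives the upper bound in (a). For $n=1$ we use $|I|\le2\zeta(\alpha)V_w$.

The terms $L=nq$ in (7) add up to $c_{nq}\Phi(n\omega)$, independently of $b$. The minimum of the remaining terms is convex in $\omega$. Hence $|I(a/n)|\ge V_w\,nq\,c_{nq}$, and (2) gives the lower bound in (a).

For irrational $\omega$, every continued-fraction denominator $Q\ge2$ satisfies the hypothesis of Lemma 5. Divide $[0,q-p]$ into $O(4^j)$ intervals of length at most $4^{-j}/(32q)$. Keep those that contain an irrational with a denominator $Q\in[2^j,2^{j+1})$.

By (16), each retained interval corresponds to a set of fields of diameter $O(2^{-j(1+\alpha)})$. Every irrational lies in a retained interval for infinitely many $j$. Since $\sum_j4^j2^{-j(1+\alpha)s}$ converges for $s>2/(1+\alpha)$, we obtain $\dim\mathcal Z\le2/(1+\alpha)$.

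For the converse, let $S_A$ be the set of irrationals in $(0,1)$ whose partial quotients are at most $A$. Jarník [17] proved that $\dim S_A\to1$ as $A\to\infty$.

Take $\omega,\omega'\in S_A$ at distance $t>0$. The first two convergents of $\omega$ with denominators above $t^{-1/2}$ lie on opposite sides of $\omega$, at distance less than $t$. One of them lies between $\omega$ and $\omega'$, and its denominator is at most $(A+1)^2t^{-1/2}$. By (a), the fields of $\omega$ and $\omega'$ differ by at least a constant times $t^{(1+\alpha)/2}$.

Thus $S_A$ is the image of a subset of $\mathcal Z$ under a Hölder map of exponent $2/(1+\alpha)$. This gives $\dim\mathcal Z\ge\frac2{1+\alpha}\dim S_A$, and we let $A\to\infty$. ∎

We can now describe the phase diagram at fixed $V_s,V_w$. Condition (11) defines a triangle above each $s$-plateau in the $(h_s,h_w)$ plane. Inside these triangles all ground states are given by Theorem 1, and by Theorem 3 they are periodic at almost every point.

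By (5), the triangle at height $h_w$ misses a length of at most $48q\kappa_qh_w$ of its plateau. For any $Q$, the uncovered part of $[0,2\zeta(\alpha)V_s]$ therefore has measure at most

$$48h_w\sum_{q\le Q}q^2\kappa_q+2V_s\sum_{q>Q}q^2c_q .$$

Optimizing over $Q$, the uncovered fraction tends to zero with $h_w/V_s$ for every $\alpha>1$. For $\alpha>2$ it is $O\big((h_w/V_s)^{(\alpha-1)/(\alpha+2)}\big)$.

## 7. Conclusions

For every rational strong filling and every weak filling, we have determined all ground states of the two-component gas above an explicit coupling ratio. The weak species follows from the convex problem (7) and the rounding rule (8). Applying Hubbard's construction twice gives a ground state when there are at most two holes per period, but can fail with three. Every rational weak filling has a plateau, and these plateaus form a complete devil's staircase.

We have not treated irrational strong fillings or the regions between the triangles, where both species may deform. For $1<\alpha\le2$, our upper and lower bounds on the freezing threshold differ by a factor of order $\kappa_q$.

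## References

[1] J. Hubbard, Phys. Rev. B **17**, 494 (1978).

[2] V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[3] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[4] R. Bruinsma and P. Bak, Phys. Rev. B **27**, 5824 (1983).

[5] S. Aubry, J. Phys. C **16**, 2497 (1983).

[6] J. Jędrzejewski and J. Miękisz, *Ground states of lattice gases with "almost" convex repulsive interactions*, arXiv:cond-mat/9903163.

[7] T. Shi and J. Xue, *The Hubbard–Wigner model: from Aubry–Mather theory to fractional quantum Hall effects*, arXiv:2611.02429.

[8] E. Levi, J. Minář, J. P. Garrahan and I. Lesanovsky, *Crystalline structures and frustration in a two-component Rydberg gas*, arXiv:1503.03259.

[9] Z. Lan, W. Li and I. Lesanovsky, *Quantum melting of two-component Rydberg crystals*, arXiv:1605.01005.

[10] E. Levi, J. Minář and I. Lesanovsky, *Crystalline structures in a one-dimensional two-component lattice gas with $1/r^\alpha$ interactions*, arXiv:1503.03268.

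[11] R. Morikawa, Bull. Fac. Liberal Arts Nagasaki Univ. (Nat. Sci.) **26**, 1 (1985); see also J. Simpson, Integers **4**, A12 (2004).

[12] B. Hajek, Math. Oper. Res. **10**, 543 (1985).

[13] E. Altman, B. Gaujal and A. Hordijk, Math. Oper. Res. **25**, 324 (2000).

[14] A. Chambolle, M. Goldman and M. Novaga, arXiv:1205.1289; A. Chambolle and L. Kreutz, arXiv:2106.08111.

[15] T. Shi and J. Xue, *On Aubry's completeness conjecture*, arXiv:2605.00305.

[16] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Chapter 2.

[17] V. Jarník, Prace Mat.-Fiz. **36**, 91 (1928).
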